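# Detecting Arbitrary Motifs from a Few Network Cascades: Algorithms and Fundamental Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An epidemic spreads on an unknown $n$-vertex network, and only the infection times are recorded. We determine which subgraphs can be detected from a bounded number of such cascades, against the null hypothesis that all degrees are small. The answer was known for a bounded number of well-separated stars, where the threshold is degree $\sqrt n$. For an arbitrary motif, we show that it is governed by paths of bounded length. The motif is detectable in every network that contains it if two of its vertices are joined by polynomially many such paths, or if it has $n^{1+\varepsilon}$ of them in total. If no pair is joined by polynomially many and the total is at most $n^{1-\varepsilon}$, it can be hidden from any bounded number of cascades. In particular, cliques of every polynomial size are detectable, and super-spreading is detectable whenever the mean squared degree is polynomially large, even if all degrees are far below $\sqrt n$.

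## 1. Introduction

An epidemic or a rumor leaves a record of who was infected when. The contacts that carried it are usually not recorded, so one would like to learn about them from the infection times. Reconstructing every edge of a sparse network takes a number of independent cascades that grows with the network [1, 13], and that many are rarely available.

Mossel and Sridhar [12] therefore asked what a *bounded* number of cascades can reveal, and studied the case of high-degree vertices. Brandenberger, Mossel and Sridhar [3] found the threshold for that case. Suppose an $n$-vertex network has a bounded number of well-separated hubs, and all other degrees are $n^{o(1)}$. Then a hub of degree $n^\alpha$ can be detected if $\alpha>1/2$, and in general cannot be detected if $\alpha<1/2$.

A hub is a copy of a star. The corresponding question for other motifs, such as cliques, was posed as an open problem in [12]. Even for hubs, the known results exclude networks with many hubs, with hubs that are close together, or with degrees at all scales. We answer the question for arbitrary motifs, with no assumption on the network that contains them.

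### 1.1. Summary of contributions

Call a path *short* if its length is bounded as $n\to\infty$. We show that there are two ways for a motif to be visible.

The first is that two vertices are joined by polynomially many short paths. Some pair of vertices is then infected almost simultaneously in every cascade, and a few cascades suffice to find it.

The second is that the total number of short paths is polynomially larger than $n$. If the first condition fails, this can be seen from one unlabeled infection curve. The curve is then much harder to predict from its past than the curve of any low-degree network. A star of degree $D$ has about $D^2$ short paths, which explains the threshold $\sqrt n$.

Our converse shows that there is no third way. If a motif falls polynomially short of the second condition and does not meet the first, we embed it in a network whose cascades are statistically indistinguishable from those of a low-degree network.

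Thus $\sqrt n$ is a barrier only for hubs that are few and unrelated. For disjoint hubs the relevant quantity is $\sum_v\deg(v)^2$, the moment that also governs epidemic thresholds in heterogeneous networks [14].

### 1.2. Related works

*Structure from few cascades.* The closest works are [3, 12]. We take from [3] the use of a high-order discrete derivative of the infection curve, the Taylor expansion that controls it on low-degree graphs, and the coincidence bound (4.1). Our statistic is the sum of squares of this derivative, where [3] uses its maximum. We take from [12] the idea of hiding a structure among randomly attached leaves. For a single hub, these papers prove some things that we do not: [3] estimates the hub's infection time and identity, and [12] shows that identifying a hub below the threshold takes order $\log n/\log\log n$ cascades.

Dreveton, Mürmann and Thiran [4] recover a dense subgraph on $n^\alpha$ vertices, $\alpha>1/2$, planted in an Erdős–Rényi graph. They use one cascade. Our result for cliques covers every $\alpha>0$ and worst-case backgrounds, but uses several. Sridhar and Ghosh [15] find hubs in the SIS model.

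*Other work.* Inferring super-spreading from fluctuations in case counts has been studied in parametric epidemic models [8, 11]. Detection of general motifs when the graph itself is observed is studied in [7].

### 1.3. Future directions

Our results leave three points open.

- **The boundary.** We do not decide the case of $n^{1+o(1)}$ short paths, which for a star is the case $\alpha=1/2$.
- **The number of cascades.** Our constants are far from optimal. The converse rules out every fixed number of cascades, but gives no rate.
- **Unlabeled data.** Our test for the first condition uses vertex labels. We do not classify the motifs that are visible from infection curves alone.

### 1.4. Basic notation

Limits are as $n\to\infty$, and are uniform over graphs and sources. An event holds *with high probability* if its probability is $1-o(1)$, and *with overwhelming probability* if it is $1-n^{-\omega(1)}$. The letters $c,C$ denote positive constants that depend only on the fixed parameters. We write $\mathrm{TV}$ for total variation distance.

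### 1.5. Organization

Section 2 states the main results, and Section 3 describes the algorithm and the proof ideas. Sections 4 and 5 analyze the two steps of the algorithm. Section 6 proves the converse.

## 2. Definitions and Main Results

Let $G=(V,E)$ be a connected graph on $n$ vertices. In the Susceptible-Infected (SI) process, a source $s$ is infected at time $0$, and each edge from an infected to an uninfected vertex transmits at rate $1$. Equivalently, the edges carry independent $\mathrm{Exp}(1)$ weights $\xi_e$, and $v$ is infected at time $t_v=d(s,v)$, where $d$ is the weighted distance.

A *cascade* is the vector $(t_v)_{v\in V}$. Its *infection curve* is $I(t)=|\{v:t_v\le t\}|$, which is $0$ for $t<0$. We observe $K$ independent cascades from arbitrary sources.

**Definition 2.1 (Path counts).** A path is a sequence of distinct vertices in which consecutive vertices are adjacent; a single vertex is a path. For a graph $H$, let $p_r(H)$ be the number of paths with at most $r$ edges. Let $q_r(H)\ge1$ be the largest number of such paths with the same first and last vertex. An $n$-vertex graph $G$ is *$R$-thin* if $q_R(G)\le n^{1/R}$.

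Both counts can only increase when passing to a supergraph. Note that $p_2(H)=|V(H)|+\sum_v\deg(v)^2$.

**Theorem 2.2 (Detection).** *For every $r\ge1$ and $\varepsilon\in(0,1)$ there are constants $K,R,\gamma>0$ and a polynomial-time test based on $K$ cascades such that, for every connected $n$-vertex graph $G$, the following hold with high probability.*

1. *(No false alarms.) If $G$ has maximum degree at most $n^\gamma$, the test raises no alarm.*
2. *(Detection.) If $q_r(G)\ge n^\varepsilon$ or $p_r(G)\ge n^{1+\varepsilon}$, the test raises an alarm.*

*For $R$-thin graphs, the infection curve of one cascade suffices.*

**Theorem 2.3 (Impossibility).** *For every $K\ge1$ and $\varepsilon,\gamma\in(0,1)$ there is a constant $R$ with the following property. Let $H_n$ be graphs with*
$$p_R(H_n)\le n^{1-\varepsilon}\qquad\text{and}\qquad q_R(H_n)\le n^{1/R}.$$
*Then there are distributions $\mu_0,\mu_1$ on connected $n$-vertex graphs with a source such that:*

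1. *Under $\mu_0$, the maximum degree is at most $n^\gamma$.*
2. *Under $\mu_1$, the graph contains $H_n$ as an induced subgraph, and its other edges form a graph of maximum degree at most $n^\gamma$.*
3. *The laws of $K$ cascades under $\mu_0$ and $\mu_1$ are at total variation distance $o(1)$.*

### 2.1. Classification of motifs

Let $H_n$ have at most $n$ vertices. Consider testing whether a connected $n$-vertex graph contains $H_n$ or has maximum degree at most $n^\gamma$, using $K$ cascades. Call $(H_n)$ *visible* if, for some constants $K$ and $\gamma>0$, both worst-case error probabilities can be made to vanish. Call it *invisible* if, for all such constants, their sum is at least $1-o(1)$ for every test.

After passing to a subsequence, we may define
$$\theta=\sup_r\lim_{n\to\infty}\frac{\log q_r(H_n)}{\log n},\qquad \pi=\sup_r\lim_{n\to\infty}\frac{\log p_r(H_n)}{\log n}.$$
The two theorems give the following.

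**Corollary 2.4.** *The motif is visible if $\theta>0$ or $\pi>1$. It is invisible if $\theta=0$ and $\pi<1$.*

In the examples below $\alpha>0$. The first three motifs have $\theta=0$, and are invisible when the stated inequality is reversed.

| Motif | Visible when |
|---|---|
| Star with $n^\alpha$ leaves | $2\alpha>1$ |
| $n^\beta$ disjoint stars with $n^\alpha$ leaves each | $\beta+2\alpha>1$ |
| Complete $n^\alpha$-ary tree of fixed depth $k$ | $2k\alpha>1$ |
| Clique on $n^\alpha$ vertices, or $K_{2,n^\alpha}$ | always |

### 2.2. Super-spreaders and cliques

**Corollary 2.5 (Super-spreaders).** *Fix $\varepsilon>0$. A bounded number of cascades distinguishes the connected graphs with $\sum_v\deg(v)^2\ge n^{1+\varepsilon}$ from those of maximum degree $n^{o(1)}$. Conversely, disjoint stars of degrees $D_1,\dots,D_m$ are invisible if $\sum_iD_i^2\le n^{1-\varepsilon}$.*

Trees are $R$-thin for every $R$, and so are the graphs of [3] for large $n$. On these graphs one infection curve is enough.

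**Corollary 2.6 (Cliques).** *For every $\alpha>0$ there are constants $K$ and $\gamma>0$ with the following property. If $G$ contains a clique on at least $n^\alpha$ vertices and all other vertices have degree at most $n^\gamma$, then the clique can be recovered exactly from $K$ cascades with high probability.*

## 3. Overview of algorithms and techniques

### 3.1. Algorithm for motif detection

Given $r$ and $\varepsilon$, set
$$r'=r\lceil 8/\varepsilon\rceil,\quad \eta=\frac{\varepsilon}{400r'^2},\quad \ell=\lceil1/\eta\rceil,\quad R=\lceil24/\eta\rceil,\quad K=8R^3+1,$$
$$\delta=n^{-\eta},\qquad x=n^{-1/(2R^3)},\qquad A=n^{1+\varepsilon/10}.$$
The constant $\gamma\le1/(4R^3)$ is fixed in Section 5.1. For $k\ge0$, the discrete derivative of order $\ell+1$ of the infection curve is
$$Z_k=\sum_{j=0}^{\ell+1}(-1)^j\binom{\ell+1}{j}I\big((k+1-j)\delta\big).$$
It is the error made in predicting $I((k+1)\delta)$ by polynomial extrapolation from earlier values. We call $\mathcal E=\sum_{k\ge0}Z_k^2$ the *energy* of the curve.

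> **Algorithm 1 (Motif detection).**
> 1. Let $\widehat S$ be the set of vertices $v$ for which some $u\ne v$ satisfies $|t_u-t_v|\le x$ in all $K$ cascades.
> 2. Compute the energy $\mathcal E$ of the first cascade.
> 3. Raise an alarm if $\widehat S\neq\varnothing$ or $\mathcal E\ge A$.

**Proposition 3.1.** *With high probability, $\widehat S$ contains no vertex of degree at most $n^\gamma$, and contains every vertex that is joined to another vertex by $M_0=\lfloor n^{1/R^2}/R^2\rfloor$ internally disjoint paths with at most $R$ edges. If $G$ is not $R$-thin, such a vertex exists.*

**Proposition 3.2.** *If $G$ has maximum degree at most $n^\gamma$, then $\mathcal E<A$ with high probability.*

**Proposition 3.3.** *If $G$ is $R$-thin and $p_r(G)\ge n^{1+\varepsilon}$, then $\mathcal E\ge A$ with high probability.*

Since $R\ge r$ and $1/R\le\varepsilon/2$, a graph with $q_r(G)\ge n^\varepsilon$ is not $R$-thin. So the three propositions prove Theorem 2.2. Corollary 2.6 follows from Proposition 3.1 with $r=2$ and $\varepsilon<\alpha$.

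### 3.2. Proof ideas

The difficulty in Proposition 3.3 is that the network is arbitrary. Its curve need not be smooth anywhere, and different parts of it might cancel each other's contributions to $Z_k$. We therefore do not approximate the curve. We show that many vertices trigger bursts of infections, and that in a thin graph the timing of these bursts cannot be predicted. An antichain argument then shows that every predictor based on the past makes large errors.

For Theorem 2.3, we connect each vertex of the motif to a fast low-degree network. The edges of the motif then have little time to act, and the motif breaks into small independent clusters. Each cluster disappears into a Poisson cloud of leaves, except for its mean intensity. The total mean may be far larger than the Poisson noise. However, it is smooth, so it can be imitated by slightly changing the unknown numbers of leaves.

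## 4. Synchronized pairs: Proof of Proposition 3.1

We first show that, for all $u\ne v$,
$$\mathbb P(|t_u-t_v|\le x)\le3x\deg(v).\tag{4.1}$$
If $u$ is infected through $v$ and $t_u-t_v\le x$, then some edge at $v$ has weight at most $x$. This has probability at most $x\deg(v)$. Otherwise $t_u$ equals the infection time of $u$ in $G-v$. Given the weights of $G-v$, the time $t_v$ has hazard rate at most $\deg(v)$, so it falls in a given interval of length $2x$ with probability at most $2x\deg(v)$. This proves (4.1). By a union bound, $\widehat S$ contains a vertex of degree at most $n^\gamma$ with probability at most $n^2(3xn^\gamma)^K=o(1)$.

A path with at most $R$ edges has weight at most $x$ with probability at least $(x/2R)^R$, and $M_0x^R$ is polynomially large. So if $u,v$ are joined by $M_0$ internally disjoint such paths, then $|t_u-t_v|\le d(u,v)\le x$ with overwhelming probability. A union bound gives the second claim.

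Finally, suppose there is no such pair. Let $P_j$ be the largest number of $j$-edge paths between two vertices. For $2\le j\le R$, a maximal internally disjoint family of these paths has fewer than $M_0j$ interior vertices, and every such path passes through one of them. Hence
$$P_j\le M_0j^2\max_{0<i<j}P_iP_{j-i}.$$
Since $P_1\le1$, induction gives $P_j\le(M_0R^2)^{j-1}$. Thus $q_R(G)\le(M_0R^2)^R\le n^{1/R}$, and $G$ is $R$-thin. ∎

## 5. The energy of the infection curve: Proofs of Propositions 3.2 and 3.3

Let $\mathcal I(t)$ be the infected set at time $t$, and let $(\mathcal F_t)$ be its natural filtration.

### 5.1. Low-degree graphs: Proof of Proposition 3.2

Let $D=n^\gamma$, and let $\mathcal L$ be the generator of $\mathcal I$. If a function $f$ of the infected set depends only on the vertices in $W$, then $\mathcal Lf$ depends only on $W$ and its neighbors, and $\|\mathcal Lf\|_\infty\le2D|W|\,\|f\|_\infty$.

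Put $f_0(S)=|S|=\sum_v\mathbf 1(v\in S)$ and $f_j=\mathcal L^jf_0$. Applying the last observation to each summand gives a number $J_*=(2D)^{C_\ell}$, with $C_\ell$ depending only on $\ell$, such that:

- one infection changes each of $f_0,\dots,f_\ell$ by at most $J_*$;
- $|f_{\ell+1}(S)|\le nJ_*\mathbf 1(S\ne V)$.

Fix $\gamma>0$ small enough that $J_*^2=O(n^{\varepsilon/20})$.

The processes $M_j(t)=f_j(\mathcal I(t))-\int_0^tf_{j+1}(\mathcal I(u))\,du$ are martingales. Repeated integration by parts gives, for $t\ge t_0\ge0$,
$$I(t)=\sum_{j=0}^\ell f_j(\mathcal I(t_0))\frac{(t-t_0)^j}{j!}+\sum_{j=0}^\ell\int_{t_0}^t\frac{(t-u)^j}{j!}\,dM_j(u)+\int_{t_0}^t\frac{(t-u)^\ell}{\ell!}f_{\ell+1}(\mathcal I(u))\,du.$$
For $k\ge\ell$, take $t_0=(k-\ell)\delta$. The discrete derivative annihilates the first sum. Each stochastic integral has second moment at most $J_*^2\,\mathbb E[I(t)-I(t_0)]$. Therefore
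$$\mathbb EZ_k^2\le CJ_*^2\Big(\mathbb E\big[I((k+1)\delta)-I(t_0)\big]+n^2\delta^{2\ell+2}\,\mathbb P(\mathcal I(t_0)\ne V)\Big).$$
We have $\mathbb E\max_vt_v\le n$ and $\delta^\ell\le1/n$. Summing over $k$ gives $\mathbb E\sum_{k\ge\ell}Z_k^2\le CJ_*^2n=o(A)$. Finally, $I(\ell\delta)=1$ with probability at least $1-\ell\delta D=1-o(1)$, and then the terms with $k<\ell$ are bounded. Markov's inequality completes the proof. ∎

### 5.2. Infection times in thin graphs

For the rest of the section, $G$ is $R$-thin. Put $\rho=n^{2/R}$, so that $\rho\le\delta^{-1/12}$. Cutting a $j$-edge path into $\lceil j/R\rceil$ pieces shows that two vertices are joined by at most $n^{j/R}q_R(G)^j\le\rho^j$ such paths. Each has weight at most $y$ with probability at most $y^j/j!$. So for $u\ne v$ and $\rho y\le1$,
$$\mathbb P(d(u,v)\le y)\le2\rho y,\qquad \mathbb P(\text{some $L$-edge path has weight}\le y)\le n^2(\rho y)^L.\tag{5.1}$$

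**Lemma 5.1.** *Let $v\ne s$, and let $e_*$ be the last edge of the geodesic $P$ from $s$ to $v$. Then $\xi_{e_*}>\delta^{1/3}$ with high probability.*

*Proof.* Put $y_0=\delta^{1/6}$ and $L=\lceil36/\eta\rceil$. Consider three events:

- (a) $t_v\le2y_0$;
- (b) some $L$-edge path has weight at most $2y_0$;
- (c) one of the last $L$ vertices before $v$ on $P$ is joined to $v$ by a path of weight at most $2y_0$ that uses no edge of $P$.

By (5.1), events (a) and (b) have probability $o(1)$. For (c), fix a candidate path $P$ and its weights. The event that $P$ is the geodesic is increasing in the other weights, and (c) is decreasing in them. Such events are negatively correlated by Harris's inequality [6]. So (c) has probability at most $4L\rho y_0=o(1)$.

Suppose that none of these events occurs and that $\xi_{e_*}\le\delta^{1/3}$. Let $e$ be the last edge of $P$ with weight greater than $y_0/L$. It exists, it is among the last $L$ edges, and it differs from $e_*$. The part of $P$ after $e$ has weight at most $y_0$. For $0<y\le y_0/L$, subtract $y$ from $\xi_e$ and add it to $\xi_{e_*}$.

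We claim that $P$ remains the unique geodesic to $v$. A competing path $P'$ must use $e$ and avoid $e_*$. It cannot reach an endpoint of $e$ sooner than $P$ does, so its part after $e$ has weight at most $y_0+y\le2y_0$. Let $u$ be the last vertex of $P'$ before $v$ that lies on $P$. The part of $P'$ from $u$ to $v$ uses no edge of $P$ and has weight at most $2y_0$. Hence $t_v-t_u\le2y_0$ for the original weights. Since (b) fails, $u$ is among the last $L$ vertices before $v$ on $P$. This contradicts the failure of (c).

Now fix the position of $e$, counted from the end of $P$. The modification is injective, because $P$ can be read off from the new weights. It is piecewise a translation that preserves the sum of all weights, so it preserves probability. For $y=2j\delta^{1/3}$, with $1\le j\le y_0/(2L\delta^{1/3})$, the images are disjoint, since the last edge of the geodesic has weight in $[y,y+\delta^{1/3}]$. So the event in question has probability $O(\delta^{1/6})$ for each of the $L$ positions. ∎

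For $v\ne s$, let $\tau_u$ be the infection time of $u$ in $G-v$. Define
$$h(t)=|\{u\sim v:\tau_u\le t\}|,\qquad B=\delta^{-1/2},\qquad \sigma=\inf\{t:h(t)\ge B\}.$$
The *arrivals* at $v$ are the times $\tau_u+\xi_{uv}$ for $u\sim v$, and $t_v$ is the first of them. Given the weights of $G-v$, the time $t_v$ has hazard rate $h$. Given $t_v$ as well, the infecting neighbor is uniform among those with $\tau_u\le t_v$.

**Lemma 5.2.** *With high probability, $v$ is* regular, *meaning that* (i) $\xi_{e_*}>\delta^{1/3}$, (ii) $\sigma>t_v+3\delta$, *and* (iii) *there is no second arrival by time $t_v+3\delta$.*

*Proof.* Part (i) is Lemma 5.1. If $t_v\ge\sigma$, then either $h(t_v-\delta^{1/3})\ge B/2$ or $h(t_v-\delta^{1/3})<h(t_v)/2$. The first event has probability at most $\exp(-B\delta^{1/3}/2)$. On the second, (i) fails with conditional probability at least $1/2$. So $\mathbb P(t_v\ge\sigma)=o(1)$. Since $h<B$ before $\sigma$,
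$$\mathbb P(t_v\ge\sigma-3\delta)\le e^{3B\delta}\,\mathbb P(t_v\ge\sigma)=o(1).$$
This proves (ii). On (ii), fewer than $B$ edges can produce a second arrival by time $t_v+3\delta$. Each does so with conditional probability at most $3\delta$, which proves (iii). ∎

### 5.3. Vertices that trigger bursts

Let $\mathcal B(v)=\{u:d(u,v)\le\delta/2\}$.

**Lemma 5.3.** *If $p_r(G)\ge n^{1+\varepsilon}$, there are a deterministic set $U\subseteq V$ and a number $a>0$ with $|U|a^2\ge n^{1+\varepsilon/5}$ such that each $v\in U$ satisfies $|\mathcal B(v)|\ge a$ with high probability.*

*Proof.* Since $q_r(G)\le n^{\varepsilon/2}$, at least $n^{1+\varepsilon/2}$ ordered pairs are within graph distance $r$.

We partition $V$ by region growing [2]. Pick a vertex of the remaining graph. Among its balls of radii $0,r,\dots,r'-r$ in that graph, one grows by a factor at most $n^{\varepsilon/8}$ when its radius is increased by $r$. Remove that ball and repeat, obtaining parts $V_1,V_2,\dots$.

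A path with at most $r$ edges lies in the enlargement of the first part that meets it. Hence $\sum_i|V_i|^2\ge n^{1+\varepsilon/4}$.

Take a rooted spanning tree of $V_i$ of depth at most $r'$, and let $T_u$ denote the subtree below $u$. Let $v$ maximize $|T_v|\,\delta^{-3r'\operatorname{depth}(v)}$. Then $|T_v|\ge\delta^{3r'^2}|V_i|$, and every child $u$ of $v$ has $|T_u|\le\delta^{3r'}|T_v|$.

Let $X\le|\mathcal B(v)|$ count the vertices of $T_v$ whose tree path from $v$ has all weights at most $\delta/(2r')$. Then $\mathbb EX\ge c\delta^{r'}|T_v|$. The children contribute independently, so $\operatorname{Var}X\le\sum_u|T_u|^2\le\delta^{3r'}|T_v|^2$. By Chebyshev's inequality, $X\ge\delta^{5r'^2}|V_i|$ with high probability.

Since $\delta^{10r'^2}=n^{-\varepsilon/40}$, the lemma follows by sorting the sizes $|V_i|$ into $O(\log n)$ dyadic classes and keeping the best class. ∎

### 5.4. Proof of Proposition 3.3

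Take $U$ and $a$ from Lemma 5.3. For $v\in U\setminus\{s\}$, let $\mathsf{Bad}_v$ be the event that $v$ is not regular or $|\mathcal B(v)|<a$. It has probability $o(1)$.

**Case 1: one large burst, $a\ge2(\ell+2)\sqrt A$.** Fix $v\in U$. If $v=s$, then $Z_0=I(\delta)-\ell-1\ge\sqrt A$ with high probability. So assume $v\ne s$.

Let $I^\circ$ and $Z^\circ_j$ be the curve and its derivatives in $G-v$. Put $g=I-I^\circ$, which is nonnegative and vanishes before $t_v$. Define $k$ by $t_v\in(k\delta,(k+1)\delta]$.

Outside $\mathsf{Bad}_v$, no vertex of $\mathcal B(v)$ is infected in $G-v$ by time $t_v+2\delta$. Indeed, its geodesic to $v$ would give an arrival by time $t_v+5\delta/2$ along an edge of weight at most $\delta/2$, contradicting (i) or (iii). Hence $g((k+2)\delta)\ge a$. We have $Z_j=Z_j^\circ$ for $j<k$, and
$$Z_k-Z_k^\circ=g((k+1)\delta),\qquad Z_{k+1}-Z^\circ_{k+1}=g((k+2)\delta)-(\ell+1)g((k+1)\delta).$$
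One of these two differences is therefore at least $a/(\ell+2)\ge2\sqrt A$.

Let $k^\circ\le\infty$ be the first index with $|Z^\circ_{k^\circ}|\ge\sqrt A$. If $k^\circ<k$ or $k^\circ>k+1$, it follows that $\mathcal E\ge A$. Otherwise $t_v$ lies in an interval of length $2\delta$ determined by the weights of $G-v$. This has probability at most $2\delta B+\mathbb P(t_v\ge\sigma)=o(1)$.

**Case 2: many bursts, $a<2(\ell+2)\sqrt A$.** Now $|U|\to\infty$, and we discard $s$ from $U$. Call $v\in U$ *ripe at $k$* if, at time $k\delta$, it is uninfected, it has an infected neighbor, and $\mathbb P(\mathsf{Bad}_v\mid\mathcal F_{k\delta})\le1/100$. Let $m_k$ be the number of ripe vertices. We claim that
$$\mathbb E\big[\min(Z_k^2,A)\mid\mathcal F_{k\delta}\big]\ge c\min(a^2\delta m_k,A).\tag{5.2}$$

We first finish the proof using (5.2). Put $J=\lfloor\delta^{-1/2}\rfloor$. By Doob's maximal inequality and (i), each $v\in U$ is ripe at $J$ or more indices with high probability. So with high probability this holds for half of $U$.

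On that event, either $J$ indices satisfy $a^2\delta m_k\ge A$, or each of these vertices is ripe at an index that does not. In both cases,
$$\sum_k\min(a^2\delta m_k,A)\ge\min\big(JA,\ a^2\delta|U|/2\big)=JA.$$
Let $k_*$ be the first $k$ with $\sum_{j\le k}Z_j^2\ge A$. Then $\sum_{k\le k_*}\min(Z_k^2,A)\le2A$, and $\{k\le k_*\}\in\mathcal F_{k\delta}$. So (5.2) gives
$$\mathbb E\sum_{k\le k_*}\min(a^2\delta m_k,A)\le CA.$$
Hence $\mathbb P(k_*=\infty)\le C/J+o(1)=o(1)$, as required.

*Proof of (5.2).* Condition on $\mathcal F_{k\delta}$, write $S=\mathcal I(k\delta)$, and assume $m_k\ge1$. The residual weights $\zeta_e$ of the edges with an uninfected endpoint are independent $\mathrm{Exp}(1)$ variables. Up to an additive constant, $Z_k$ is the number of vertices within $\zeta$-distance $\delta$ of $S$.

Let $v$ be ripe, and let $\mathcal B'(v)$ be its ball of radius $\delta/2$ in $G-S$. By (ii),
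$$\mathbb P(t_v\le(k+3)\delta)\le\tfrac1{100}+3\delta B\le\tfrac1{50}.$$
Outside this event $\mathcal B'(v)=\mathcal B(v)$. So $\mathbb P(|\mathcal B'(v)|<a)\le3/100$.

Fix an edge $e_v$ from $S$ to each ripe $v$. Call $v$ *early* if $\zeta_{e_v}\in[0,\delta/2]$, *late* if $\zeta_{e_v}\in(\delta,3\delta/2]$, and *selected* in either case. Define $\tilde\zeta$ by subtracting $\delta$ from $\zeta_{e_v}$ for every late $v$. The weights $\tilde\zeta_e$ are independent. A direct computation gives $\mathbb P(\tilde\zeta_e\le y)\le1-e^{-2y}$, so $\tilde\zeta$ stochastically dominates $\zeta/2$.

Call a selected $v$ *pivotal* if $|\mathcal B'(v)|\ge a$ and every path from $S$ to $v$ avoiding $e_v$ has $\tilde\zeta$-weight greater than $3\delta/2$. These two conditions do not involve $\zeta_{e_v}$. By the preceding bounds, they hold with probability at least $0.9$.

Let $N$ be the number of pivotal vertices, and let $\lambda\in[\delta m_k/2,\delta m_k]$ be the expected number of selected vertices. Then $\mathbb EN\ge0.9\lambda$ and $\mathbb EN^2\le\lambda+\lambda^2$. By the Paley–Zygmund inequality,
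$$\mathbb P\big(N\ge\max(1,\,0.45\lambda)\big)\ge0.1\min(\lambda,1).\tag{5.3}$$

Condition on $\tilde\zeta$, which determines the selected and pivotal vertices, and suppose $N\ge1$. Each selected vertex is independently early with probability $1/(1+e^{-\delta})$. Condition also on the choices of the non-pivotal vertices.

Switching a pivotal $v$ from late to early increases $Z_k$ by at least $a$, whatever the other choices. Indeed, if $v$ is early, then all of $\mathcal B'(v)$ is within distance $\delta$ of $S$. If $v$ is late, then none of it is, since otherwise $v$ could be reached within $3\delta/2$ without using $e_v$.

We now use Erdős's argument for the Littlewood–Offord problem [5]. For an integer $j\ge1$, the set of choices with $|Z_k|<ja/2$ contains no chain of $j+1$ elements of $\{0,1\}^N$. So it is a union of $j$ antichains.

The LYM inequality [10] states that an antichain contains a total fraction at most $1$ of the levels of the cube. Its probability is therefore at most the largest binomial point mass, which is at most $\min(0.6,2/\sqrt N)$. Taking $j=\max(1,\lfloor\sqrt N/4\rfloor)$ shows that $|Z_k|\ge a\sqrt N/16$ with probability at least $0.4$. Together with (5.3), this gives
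$$\mathbb E\min(Z_k^2,A)\ge c\min(\lambda,1)\min\big(a^2\max(\lambda,1),A\big).$$
Since $a^2\le CA$, this implies (5.2). ∎

## 6. Hiding a motif: Proof of Theorem 2.3

Parameters are chosen afresh in this section, and we write $H=H_n$. Choose $\kappa\le\min(\varepsilon,\gamma)/10$ with $1/\kappa$ a positive integer, and set
$$\ell=\frac{4K}\kappa+1,\qquad \ell_1=\frac{K(\ell+1)}\kappa,\qquad \ell_2=\frac{3\ell_1}\kappa,\qquad R=6\ell_1\ell_2.$$
We use the time scales
$$\tau=n^{-\kappa/3},\qquad w_1=n^{-2/\ell_2},\qquad w_2=n^{-2/R},\qquad h=n^{-\kappa/(4K)},\qquad T=\lceil\log^2n\rceil.$$
They satisfy $\tau\le w_1=o(w_2)$ and $\tau=o(h)$.

### 6.1. The construction

Let $M=\lfloor n^\kappa\rfloor$. A *block* is the graph on $\{1,\dots,M\}^{1/\kappa-2}$ in which two vertices are adjacent if they differ in exactly one coordinate. It has $b\sim n^{1-2\kappa}$ vertices. A *bundle* is a family of internally disjoint paths of equal length between two vertices.

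1. Join the source by paths of $T^2$ edges to blocks numbered $0,1,\dots,M$.
2. For $g\ge1$, attach to each vertex of block $g$ a path of $\ell-1$ edges, whose end we call a *carrier*. Draw $\vartheta_1,\dots,\vartheta_M$ independently and uniformly from $[1,2]$. Attach an independent $\mathrm{Poisson}(\vartheta_g)$ number of *leaves* to each carrier of block $g$.
3. For each $v\in V(H)$, create a *port* $z_v$. Join it to its own vertex of block $0$ by a *first bundle* of $\lceil n^{3\ell_1/\ell_2}\rceil$ paths with $\ell_1$ edges.
4. Under $\mu_1$ only, add $H$. Join each $z_v$ to $v$ by a *second bundle* of $\lceil n^{3\ell_2/R}\rceil$ paths with $\ell_2$ edges.
5. Attach a path to the source to bring the number of vertices to $n$. Label all vertices by a uniformly random permutation.

With high probability, steps 1–4 use $O(n^{1-\kappa})$ vertices, and all degrees apart from the edges of $H$ are $O(n^\kappa)$. Conditioning on this changes the laws by $o(1)$ and gives items 1 and 2 of the theorem. We analyze the unconditioned laws.

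Each vertex has a vector of $K$ infection times. The *hidden* vertices are those added in step 4. The *backbone* consists of the vertices from steps 1–3 other than the leaves. The *cloud* is the unlabeled set of time vectors of the leaves and hidden vertices.

The observed data can be generated from the backbone times and the cloud, by the same rule under both hypotheses. It therefore suffices to compare the laws of this pair.

Let $S_g\in\mathbb R^K$ be the vector of times at which block $g$ is entered. When discussing one cascade, we also write $S_g$ for the relevant coordinate. Counting disjoint paths as in Section 4 shows that, with overwhelming probability:

- each block has weighted diameter at most $\tau$, since adjacent vertices have $M-2$ common neighbors;
- each first bundle can be crossed in time $w_1$;
- each second bundle can be crossed in time $w_2/2$.

Moreover, with high probability no path of a second bundle has weight at most $2w_1$, because $n(2w_1)^{\ell_2}\to0$.

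On these events, block $0$ and all ports are infected before any second bundle is crossed. So step 4 does not affect the backbone times. Also, all of $V(H)$ is infected by time $S_0+w_2$. Call an edge of $H$ *open* in a cascade if its weight is at most $2w_2$. The other edges of $H$ play no role.

At a cost of $o(1)$ in total variation, we may therefore use the following process. The backbone times are computed in the backbone alone. The ports then act as sources with prescribed infection times, and the infection spreads from them along second bundles and open edges.

Let $\mathcal G$ be generated by the times in the blocks and the sets of open edges. Let $\mathcal R$ be generated by $\mathcal G$ and all backbone times. Under $\mu_0$, we sample the open edges as independent auxiliary data, so this information has the same law under both hypotheses.

A *cluster* is a component of the subgraph of $H$ formed by the edges that are open in at least one cascade. We work on the following $\mathcal G$-measurable events, which hold with high probability.

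- **(G1)** The time vectors of block $g$ lie in $S_g+[0,\tau]^K$, for every $g$.
- **(G2)** No cluster contains a path with $R$ edges.
- **(G3)** Every point of $S_0+[-2,2T]^K$ is within distance $h/\log n$ of some $S_g$ with $g\ge1$.

Event (G2) fails with probability at most $p_R(H)(2Kw_2)^R=o(1)$. For (G3), the coordinates of the $S_g$ are independent $\mathrm{Gamma}(T^2)$ variables, with standard deviation $T$. With high probability their joint density is at least $n^{-o(1)}$ throughout the box and its unit neighborhood. A cube of side $ch/\log n$ then contains $n^{3\kappa/4-o(1)}$ of them in expectation, and a union bound applies.

For a cluster $\mathcal C$, let $X_{\mathcal C}$ be the time vectors of its vertices and of the interior vertices of their second bundles. Let $s_{\mathcal C}\le n^\kappa|\mathcal C|$ be the number of these vectors. Given $\mathcal R$, the $X_{\mathcal C}$ are independent. By (G2),
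$$\sum_{\mathcal C}s_{\mathcal C}\le n^{1-9\kappa},\qquad \sum_{\mathcal C}s_{\mathcal C}^2\le n^{2\kappa}p_R(H)\le n^{1-8\kappa}.\tag{6.1}$$

Given $\mathcal R$ and $\vartheta$, the leaves form an independent Poisson process on $\mathbb R^K$ with intensity
$$f_\vartheta=\sum_{g=1}^M\vartheta_gF_g,\qquad F_g(y)=\sum_{u\text{ a carrier of block }g}\ \prod_{k=1}^Ke^{-(y_k-t_u^{(k)})}\mathbf 1\big(y_k>t_u^{(k)}\big).$$
Put $\mathsf Q=S_0+[0,2T]^K$. For $y\in\mathsf Q$, (G3) provides a block with $S_g=y-(1,\dots,1)+o(1)$. With overwhelming probability, a constant fraction of the carrier paths of every block have weight at most $1/2$ in all $K$ cascades. Hence, with high probability,
$$f_\vartheta\ge cb\quad\text{on }\mathsf Q.\tag{6.2}$$

We will also use the following representation. Fix a cascade and a hidden vertex $z$, and condition on $\mathcal G$ and all weights outside the first bundles. Then
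$$t_z=\min_iY_i,\qquad Y_i=W_i+a_i.\tag{6.3}$$
Here $i$ ranges over the at most $n$ paths in the first bundles of the cluster of $z$. The weights $W_i$ of these paths are independent $\mathrm{Gamma}(\ell_1)$ variables. The constant $a_i\ge S_0$ is the infection time of the start of path $i$, plus the passage time from its port to $z$.

### 6.2. Clusters disappear in the Poisson background

**Lemma 6.1.** *For each cluster there is an event $\mathcal A_{\mathcal C}$, determined by $\mathcal G$ and the weights of its edges and bundles, that has overwhelming probability given $\mathcal G$. On this event, $X_{\mathcal C}$ lies in $\mathsf Q$. Given $\mathcal R$, the joint law of any $j$ of its points, restricted to $\mathcal A_{\mathcal C}$, has density at most $n^{\kappa j}$.*

*Proof.* Fix a cascade and $v\in\mathcal C$, and put $y=n^{-1/\ell_1}$. The distribution function $F$ of $W_i$ satisfies $F(2t)\le2^{\ell_1}F(t)$ and $F(t)\le t^{\ell_1}$. Hence $F(t+y)\le2^{\ell_1}(F(t)+1/n)$ for all $t$.

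Apply (6.3) to $v$, and choose $t_*$ with $\sum_i\mathbb P(Y_i\le t_*)=\log^2n$. With overwhelming probability, $t_v\le t_*$ and at most $C\log^2n$ of the $Y_i$ are at most $t_*+y$.

Suppose that $v$ has at least $B_0=y^{-1}n^{1/R}\log^3n$ infected neighbors along open edges at time $t_v$. Given the past, each of these edges independently has residual weight at most $y$ with probability at least $y/2$. So with overwhelming probability, at least $B_0y/4$ of these neighbors $u$ satisfy $t_u+\xi_{uv}\le t_v+y$.

Each such $u$ was infected along a path that enters $H$ at some vertex $v'$ and avoids $v$. Appending $uv$ gives a path from $v'$ to $v$ in the cluster. By (G2), at most $q_R(H)\le n^{1/R}$ of the vertices $u$ share the same $v'$. Each $v'$ supplies a different index $i$ with $Y_i\le t_v+y$. This gives at least $\frac14\log^3n$ such indices, which we have just excluded.

Let $\mathcal A_{\mathcal C}$ be the event that $X_{\mathcal C}\subset\mathsf Q$ and that, in every cascade, each $v\in\mathcal C$ is infected by time $S_0+w_2$ and has fewer than $B_0$ earlier neighbors along open edges. It has overwhelming probability.

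An open edge is conditioned to have weight at most $2w_2$. Before time $S_0+w_2$, its hazard rate is therefore at most $2/w_2$. So on $\mathcal A_{\mathcal C}$, every hidden vertex has hazard rate at most
$$\lceil n^{3\ell_2/R}\rceil+2B_0/w_2\le n^{2/\ell_1}\le n^{\kappa/K}$$
until it is infected. Conditioning successively in time order bounds the joint density of $j$ infection times in one cascade by $n^{\kappa j/K}$. The $K$ cascades are conditionally independent, which gives the claim. ∎

Write $\Pi_f$ for a Poisson process with intensity $f$.

**Lemma 6.2.** *Let $f$ be integrable, with $f\ge N$ on $\mathsf Q$. Let $X$ consist of $s$ random points, independent of $\Pi_f$. Suppose that on an event $\mathcal A$ they lie in $\mathsf Q$, and that the law of any $j$ of them, restricted to $\mathcal A$, has density at most $\beta^j$. Let $\varphi$ be the sum of their restricted one-point densities. Then*
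$$\mathrm{TV}(\Pi_f+X,\ \Pi_{f+\varphi})\le C\big(s^2\beta/N+s\,\mathbb P(\mathcal A^c)\big).$$

*Proof.* We may assume $\mathbb P(\mathcal A)\ge1/2$. Conditioning on $\mathcal A$ replaces $\beta$ by $2\beta$ and changes both processes by $O(s\,\mathbb P(\mathcal A^c))$ in total variation. So assume $\mathbb P(\mathcal A)=1$. We may also assume that $\chi=s^2\beta/N\le1/4$.

Let $\mathsf I_j$ be the $j$-fold integral with respect to the compensated process $\Pi_f$. It satisfies $\mathbb E\,\mathsf I_j(g)^2\le j!\,\|g\|^2_{L^2(f^{\otimes j})}$ [9, Chapter 12]. Let $p_J$ be the joint density of the points indexed by $J$.

By the multivariate Mecke formula [9, Chapter 4], the likelihood ratio of $\Pi_f+X$ with respect to $\Pi_f$ is the sum of $p_{\{1,\dots,s\}}/f^{\otimes s}$ over $s$-tuples of distinct points. Expanding it, and the likelihood ratio of $\Pi_{f+\varphi}$, in compensated integrals gives respectively
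$$\sum_{J\subseteq\{1,\dots,s\}}\mathsf I_{|J|}\big(p_J/f^{\otimes|J|}\big)\qquad\text{and}\qquad\sum_{j\ge0}\frac1{j!}\,\mathsf I_j\big((\varphi/f)^{\otimes j}\big).$$
The terms of orders $0$ and $1$ agree. We have $\int p_J^2/f^{\otimes|J|}\le(\beta/N)^{|J|}$ and $\int\varphi^2/f\le\chi$. So in both series, the term of order $j$ has $L^2$ norm at most $\chi^{j/2}/\sqrt{j!}$. Summing over $j\ge2$ gives $O(\chi)$. ∎

### 6.3. Imitating the mean

Let $\Phi$ be the mean intensity of all hidden points given $\mathcal G$, and let $\overline F_g=\mathbb E[F_g\mid\mathcal G]$. Let $\Gamma$ be the density of $K$ independent $\mathrm{Gamma}(\ell)$ variables. Let $\nu_g$ be the empirical distribution of the time vectors of block $g$. Then $\overline F_g=b\,\Gamma*\nu_g$.

**Lemma 6.3.** *There are $\mathcal G$-measurable numbers $\alpha_g$, vanishing unless $S_g\in S_0+[0,T+1]^K$, such that*
$$\sum_g|\alpha_g|=o(1)\qquad\text{and}\qquad\Big\|\Phi-\sum_g\alpha_g\overline F_g\Big\|_1=o(1).$$

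*Proof.* We first show that $\Phi$ is smooth. Let $\Lambda(t)=-\log\mathbb P(W_i>t)$. Near $0$ it is of order $t^{\ell_1}$, and for large $t$ it grows linearly with bounded derivatives. Hence $|\Lambda^{(j)}|\le C\Lambda^{1-j/\ell_1}$ for $1\le j<\ell_1$.

In (6.3), the survival function of $t_z$ is $e^{-\Psi}$, where $\Psi(t)=\sum_i\Lambda(t-a_i)$. Hölder's inequality gives $|\Psi^{(j)}|\le Cn^{j/\ell_1}\Psi^{1-j/\ell_1}$. Put $a_{\min}=\min_ia_i$. By the chain rule, for $1\le j\le\ell+1$,
$$\big|\partial^je^{-\Psi(t)}\big|\le Cn^{j/\ell_1}e^{-\Lambda(t-a_{\min})/2}\,\mathbf 1(t>a_{\min}).$$
With overwhelming probability $a_{\min}\le S_0+T/2$, because $z$ is at most $\ell_2$ bundle edges from a port.

Convolution with the $\mathrm{Gamma}(\ell)$ density inverts $(1+\partial)^\ell$. Average over the $a_i$, take the product over the $K$ cascades, and sum over $z$. This gives $\Phi=\Gamma*\nu$ for a signed measure $\nu$. By (6.1),
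$$\|\nu\|_1\le Cn^{1-9\kappa}\,n^{K(\ell+1)/\ell_1}=Cn^{1-8\kappa}.$$
The mass of $|\nu|$ outside $S_0+[0,T]^K$ is $n^{-\omega(1)}$.

We now use local polynomial reproduction, as in scattered data approximation [16]. Cover $S_0+[0,T]^K$ by a grid of cubes of side $h$. In each cube, place a product grid with $\ell-1$ equally spaced interior points per axis. By (G1) and (G3), we can choose for each grid point a block whose measure $\nu_g$ is supported within $o(h)$ of it.

Rescale the cube to unit size, and consider the monomials of degree at most $\ell-2$ in each variable. Their moments under the chosen $\nu_g$ form an $o(1)$ perturbation of a fixed invertible Vandermonde matrix. So some combination $\sum_gc_g\nu_g$ has the same moments as the restriction of $\nu$ to the cube, with $\sum_g|c_g|\le C|\nu|(\text{cube})$.

All derivatives of $\Gamma$ of order at most $\ell-1$ are integrable. By Taylor's theorem in $L^1$, the two measures differ by at most $Ch^{\ell-1}|\nu|(\text{cube})$ in $L^1$ after convolution with $\Gamma$. Since $h^{\ell-1}=1/n$, these errors sum to $o(1)$. Set $\alpha_g=c_g/b$ for the chosen blocks and $\alpha_g=0$ for the others. Then $\sum_g|\alpha_g|=O(n^{-6\kappa})$. ∎

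### 6.4. Completing the proof

Condition on $\mathcal R$ and $\vartheta$. Under $\mu_0$ the cloud is $\Pi_{f_\vartheta}$, and under $\mu_1$ it is $\Pi_{f_\vartheta}+\sum_{\mathcal C}X_{\mathcal C}$. Let $\varphi_{\mathcal C}$ be the mean intensity of $X_{\mathcal C}$ restricted to $\mathcal A_{\mathcal C}$, given $\mathcal R$.

Apply Lemma 6.2 to the clusters one at a time, using Lemma 6.1 and (6.2). This replaces the cloud under $\mu_1$ by a Poisson process with intensity $f_\vartheta+\sum_{\mathcal C}\varphi_{\mathcal C}$. By (6.1), the expected cost in total variation is at most
$$C\sum_{\mathcal C}s_{\mathcal C}^2n^\kappa/b+o(1)=o(1).$$

Next we compare this intensity with $f_{\vartheta+\alpha}$. Put $\overline\varphi_{\mathcal C}=\mathbb E[\varphi_{\mathcal C}\mid\mathcal G]$. The difference of the two intensities is
$$\Big[\sum_{\mathcal C}\overline\varphi_{\mathcal C}-\sum_g\alpha_g\overline F_g\Big]+\sum_{\mathcal C}(\varphi_{\mathcal C}-\overline\varphi_{\mathcal C})-\sum_g\alpha_g(F_g-\overline F_g).$$
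The bracket is $o(1)$ in $L^1$, by Lemmas 6.1 and 6.3.

Given $\mathcal G$, the other two terms are sums of independent centered functions, indexed by clusters and by carriers. Their expected squared $L^2$ norms are at most $\sum_{\mathcal C}s_{\mathcal C}^2n^\kappa$ and $b\sum_g\alpha_g^2$, which are both $o(b)$. The first is supported in $\mathsf Q$, and the second has expected $L^1$ mass $o(1)$ outside $\mathsf Q$.

Thus, with high probability, the difference is $D_1+D_2$, where $\|D_1\|_1=o(1)$, the function $D_2$ is supported in $\mathsf Q$, and $\|D_2\|_2^2=o(b)$. For intensities with $f-f'=D_1+D_2$, the Hellinger bound for Poisson processes gives
$$\mathrm{TV}(\Pi_f,\Pi_{f'})^2\le\int\big(\sqrt f-\sqrt{f'}\big)^2\le2\|D_1\|_1+4\int D_2^2/f.$$
By (6.2), the right-hand side is $o(1)$. So, up to $o(1)$ in total variation, the cloud under $\mu_1$ is $\Pi_{f_{\vartheta+\alpha}}$.

Finally, $\vartheta$ is uniform on $[1,2]^M$ and independent of $\mathcal R$, while $\alpha$ is $\mathcal R$-measurable. Given $\mathcal R$, the laws of $\vartheta+\alpha$ and $\vartheta$ are at total variation distance at most $\sum_g|\alpha_g|=o(1)$. Hence the joint laws of the backbone times and the cloud under $\mu_0$ and $\mu_1$ are at distance $o(1)$. ∎
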